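\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\vac}{{\mathbf 1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}

\title{Hanany--Witten Moves and the Topological Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

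\begin{abstract}
We prove a conjecture on webs of five-branes:
when a seven-brane is moved across a web,
the partition function given by the topological vertex changes only by a factor
which depends on the distances between parallel legs.
We find this factor explicitly.
To treat sequences of moves, we extend the topological vertex
to the webs with multiple edges that the moves produce.
\end{abstract}
\maketitle

\section{Introduction}

A toric Calabi--Yau threefold is described by a trivalent graph in the plane,
and in string theory the same graph is a web of five-branes \cite{AHK}.
The second picture has a freedom which is hard to see in the first.
The legs of a web may end on seven-branes \cite{DHIK},
several legs on the same one \cite{BBT},
and a seven-brane can be pushed through the web until it comes out on the other side.
Five-branes are created or destroyed on the way, by the effect found in \cite{HW}.
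The new web may look quite different from the old one,
yet the two are expected to define the same five-dimensional field theory.

This expectation has a precise enumerative consequence.
The topological vertex \cite{AKMV} assigns to a web $\Gamma$ a sum over partitions $Z(\Gamma)$.
For a toric threefold it is the generating series of Gromov--Witten invariants \cite{LLLZ, MOOP}.
Hayashi and Zoccarato \cite{HZ} extended the rules to webs whose edges jump over one another,
as happens when legs share a seven-brane.
The conjecture is that
\begin{equation} \label{eqn:Conj}
\frac{Z(\Gamma)}{Z_{\rm dec}(\Gamma)} = \frac{Z(\Gamma')}{Z_{\rm dec}(\Gamma')}
\end{equation}
for webs related by Hanany--Witten moves,
where the decoupled factors $Z_{\rm dec}$ depend only on the distances between parallel legs.

Such factors were studied in \cite{HKN, HZ}.
The closest work to ours is the recent paper of Bourget, Cheng and Lamouret \cite{BCL},
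where (\ref{eqn:Conj}) appears as (1.6) and is used to compute Gopakumar--Vafa invariants.
They verify it in closed form for a pair of webs without loops,
and note that for local $\bF_0$ and $\bF_2$ it follows from blowup relations.
For local $\bF_1$ and for an example of rank two they check it order by order.
We know of no general proof, in contrast with the case of flops \cite{KM}.
There is also an obstacle to iterating the moves.
A move usually creates multiple edges and vertices dual to nontrivial T-cones \cite{CFR},
and the rules of \cite{HZ} do not apply to these (see \cite[\S 2.1]{BCL}).

In this paper we remove the obstacle and prove the conjecture.
In Section \ref{sec:Gen} we define $Z(\Gamma)$ for a class of weighted webs which we call rigid.
Every web covered by the rules of \cite{AKMV, HZ} is rigid,
and for such webs our definition agrees with those rules (Theorem \ref{thm:Simple}).
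Put
$$M(Q) = \exp \sum_{n \geq 1} \frac{Q^n}{n(q^{n/2}-q^{-n/2})^2}.$$
Theorem \ref{thm:HW} says that a move in general position takes a rigid web $\Gamma$
to a rigid web $\Gamma'$, and that
\begin{equation} \label{eqn:Main}
Z(\Gamma) = Z(\Gamma') \prod_i M(Q_i)^{\pm m_i}.
\end{equation}
Here $i$ runs over the legs parallel to the path of the seven-brane and not on it,
$m_i$ is the weight of the leg,
$Q_i$ is the K\"ahler parameter of its distance from the path,
and the sign records its direction.
There is no restriction on the number of loops, and the moves can be iterated.
In Corollary \ref{cor:Parallel} we compare (\ref{eqn:Main}) with the decoupled factor proposed in \cite{BCL}.
In Corollary \ref{cor:Markov} we obtain a formula for the partition function of local $\bP^2$
from each Markov triple.

The proof uses the symmetry of the vertex under the quantum torus Lie algebra.
This symmetry goes back to \cite{ADKMV}.
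The form we need is due to Do and Parker \cite{DP};
see also \cite{NT} and, for the refined vertex, \cite{AFS}.
A different brane crossing is studied with the refined algebra in \cite{Zen}.
We attach a generalized Verma module to each multiple edge,
and show that a move acts on the invariant tensors at a vertex by two quantum dilogarithms.
Each half of the web is an eigenvector of one of them,
and the eigenvalues make up the factor in (\ref{eqn:Main}).

Sections \ref{sec:Torus} and \ref{sec:Vertex} collect what we need on the algebra and on the vertex.
The modules for multiple edges are studied in Section \ref{sec:V},
and the effect of a move on one vertex in Section \ref{sec:Psi}.
Section \ref{sec:Gen} defines the partition function.
The conjecture is proved in Section \ref{sec:HW}, which ends with examples.

\section{Preliminary Results on the Quantum Torus Algebra}
\label{sec:Torus}

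\subsection{Notations}

We work over $\bK = \bQ(q^{1/2})$ and write $[n] = q^{n/2}-q^{-n/2}$.
For $x, y \in \bR^2$ let $\la x, y\ra = \det(x,y)$.
Let $\Lambda$ be the ring of symmetric functions,
with Schur functions $s_\lambda$ and power sums $p_n$ \cite{Mac}.
For $n>0$ put $\alpha_{-n} = p_n$ and $\alpha_n = n\,\partial/\partial p_n$.
Let $c(\square)$ be the content of a box, and $\kappa_\lambda = 2\sum_{\square \in \lambda} c(\square)$.
The specialization $q^{\lambda+\rho} = (q^{\lambda_i-i+1/2})_{i \geq 1}$ is understood
in the sense of rational functions (cf. \cite[\S 5.2]{Zho1}):
\begin{equation} \label{eqn:Content}
p_n(q^{\lambda+\rho}) = \frac{1}{[n]} + [n]\sum_{\square \in \lambda} q^{nc(\square)}.
\end{equation}
We use this formula for all $n \neq 0$. It gives
\begin{equation} \label{eqn:Transpose}
p_n(q^{\lambda^t+\rho}) = -p_{-n}(q^{\lambda+\rho}).
\end{equation}

\subsection{The algebra and its modules}

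The Lie algebra $\fg$ has generators $W_x$ for $x \in \bZ^2 \setminus \{0\}$,
and central elements $c_x$ depending linearly on $x \in \bZ^2$. The brackets are
\begin{equation} \label{eqn:Bracket}
[W_x, W_y] = (-1)^{\la x,y\ra}\,[\la x,y\ra]\, W_{x+y} \quad (x+y \neq 0),
\qquad [W_x, W_{-x}] = c_x.
\end{equation}
Let $u \in \bZ^2$ be primitive and $m \geq 0$.
By a {\em module of direction $u$ and weight $m$} we mean a $\fg$-module
$X = \bigoplus_{d \geq 0} X_d$ with finite-dimensional pieces,
where $X_0$ is spanned by a given vector $\vac$, and
$$W_x X_d \subset X_{d - \la x,u\ra}, \qquad c_x = m\la x,u\ra, \qquad
W_{nu}\vac = \frac{m}{[n]}\vac.$$
We write $D$ for the degree operator and $\hat X = \prod_d X_d$.
The graded dual $X^*$ has direction $-u$ and weight $m$, the action being defined by
\begin{equation} \label{eqn:Dual}
(W_x\xi, \eta) + (\xi, W_x\eta) = 0.
\end{equation}
An element $\gamma \in SL_2(\bZ)$ is an automorphism of $\fg$.
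It turns $X$ into a module $\gamma X$ of direction $\gamma u$.
We write $\gamma: X \to \gamma X$ for the identity map of the underlying space,
so that $\gamma W_x = W_{\gamma x}\gamma$.

A tensor in a completed tensor product of such modules is called {\em invariant} if $\fg$ annihilates it.
Its {\em vacuum coefficient} is its coefficient of $\vac \otimes \cdots \otimes \vac$.

\subsection{Fock modules}

Identify $\Lambda$ with the charge zero part of the infinite wedge space,
and let $E_{k,l}$ be the normally ordered matrix units, $k,l \in \bZ+\frac12$.
For $(a,b) \neq (0,0)$ put
\begin{equation} \label{eqn:E}
\cE_{a,b} = (-1)^{ab} \sum_{l} q^{b(l-a/2)} E_{l-a,l} + \frac{\delta_{a,0}}{[b]}.
\end{equation}
By \cite[\S 2.2]{OP} these operators satisfy (\ref{eqn:Bracket}) with $c_{(a,b)} = a$, and
$$\cE_{a,0} = \alpha_a, \qquad \cE_{0,b}\,s_\lambda = p_b(q^{\lambda+\rho})s_\lambda.$$
Define two operators and a symmetric bilinear form on $\Lambda$ by
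$$Ts_\lambda = (-1)^{|\lambda|}q^{\kappa_\lambda/2}s_\lambda, \qquad
Js_\lambda = (-1)^{|\lambda|}s_{\lambda^t}, \qquad
(s_\lambda, s_\mu) = (-1)^{|\lambda|}\delta_{\mu,\lambda^t}.$$

\begin{lemma} \label{lm:TJ}
One has
\begin{align*}
T\cE_{a,b}T^{-1} & = \cE_{a,b-a}, & J\cE_{a,b}J & = -\cE_{a,-b}, \\
(T\xi, T\eta) & = (\xi,\eta), & (\cE_{a,b}\xi, \eta) & = -(\xi, \cE_{-a,-b}\eta).
\end{align*}
\end{lemma}

\begin{proof}
The operator $E_{l-a,l}$ changes $|\lambda|$ by $-a$ and $\kappa_\lambda/2$ by $-a(l-a/2)$.
This gives the first identity.
The second holds for $b=0$ because $Jp_nJ = -p_n$, and for $a = 0$ by (\ref{eqn:Transpose}).
It follows in general by taking the commutator of these two cases.
The third follows from $\kappa_{\lambda^t} = -\kappa_\lambda$.
The fourth follows from the second,
since $\cE_{-a,b}$ is the adjoint of $\cE_{a,b}$ for the Hall scalar product.
\end{proof}

A {\em framing} of a primitive vector $u$ is a vector $f \in \bZ^2$ with $\la u,f\ra = 1$.
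Given a framing, let $W_x$ act on $\Lambda$ by $\cE_{\la x,u\ra,\la x,f\ra}$.
By Lemma \ref{lm:TJ}, $T^{-k}$ is an isomorphism
from the module with framing $f$ to the module with framing $f+ku$.
We identify them in this way, and get a module $F_u$ of direction $u$ and weight one.
It is generated by $\vac = 1$, and $\gamma F_u = F_{\gamma u}$.
In framings $f$ and $-f$ the form $(\,,\,)$ pairs $F_u$ with $F_{-u}$.
By Lemma \ref{lm:TJ} this pairing does not depend on $f$ and satisfies (\ref{eqn:Dual}).
Hence $F_u^* = F_{-u}$.

\section{Preliminary Results on the Topological Vertex}
\label{sec:Vertex}

\subsection{Invariance of the vertex}

In terms of skew Schur functions the topological vertex is
(\cite{ORV}, \cite[Proposition 4.4]{Zho1})
\begin{equation} \label{eqn:Vertex}
C_{\lambda\mu\nu} = q^{\kappa_\nu/2}s_\mu(q^\rho)
\sum_\eta s_{\lambda/\eta}(q^{\mu^t+\rho})\,s_{\nu^t/\eta}(q^{\mu+\rho}).
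\end{equation}
It has the cyclic symmetry $C_{\lambda\mu\nu} = C_{\mu\nu\lambda}$ \cite{ORV}.
Let $u_1+u_2+u_3 = 0$ and $\la u_i,u_{i+1}\ra = 1$, with indices modulo $3$.
Give $u_i$ the framing $u_{i+1}$, and put
$$C = \sum_{\lambda,\mu,\nu} C_{\lambda\mu\nu}\, s_\lambda \otimes s_\mu \otimes s_\nu
\in F_{u_1} \hat\otimes F_{u_2} \hat\otimes F_{u_3}.$$
The next result is known (cf. \cite{ADKMV, DP}).
We include a proof because the signs matter later.

\begin{proposition} \label{prop:Ward}
$C$ is the unique invariant tensor with vacuum coefficient $1$.
Every invariant tensor is a multiple of $C$.
\end{proposition}

\begin{proof}
Use variables $y$ and $z$ in the first and third factors.
The coefficient of $s_\mu$ in the second factor is $s_\mu(q^\rho)(1 \otimes TJ)G_\mu$,
where by the Cauchy identities
\begin{align*}
G_\mu & = \sum_{\lambda,\nu,\eta}
s_{\lambda/\eta}(q^{\mu^t+\rho})\,s_{\nu/\eta}(q^{\mu+\rho})\,s_\lambda(y)s_\nu(z) \\
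& = \exp \sum_{n \geq 1} \frac{1}{n}
\Big( p_n(q^{\mu^t+\rho})p_n(y) + p_n(q^{\mu+\rho})p_n(z) + p_n(y)p_n(z) \Big).
\end{align*}
Differentiating and using (\ref{eqn:Transpose}), we get for all $n \neq 0$
\begin{equation} \label{eqn:G}
\big( \alpha_{-n} \otimes 1 + p_n(q^{\mu+\rho}) - 1 \otimes \alpha_n \big) G_\mu = 0.
\end{equation}
The element $W_{nu_2}$ acts on the three factors by $\cE_{-n,0}$, $\cE_{0,n}$ and $\cE_{n,-n}$.
Since $TJ\alpha_n = -\cE_{n,-n}TJ$, equation (\ref{eqn:G}) says that $W_{nu_2}C = 0$.
By the cyclic symmetry $W_{nu_1}C = 0$ as well.
For $ab \neq 0$ the element $W_{au_1+bu_2}$ is a multiple of $[W_{au_1}, W_{bu_2}]$,
so $C$ is invariant.

The equations (\ref{eqn:G}) determine a power series from its constant term.
Hence any invariant tensor has coefficients $k_\mu C_{\lambda\mu\nu}$ for some constants $k_\mu$.
By the cyclic symmetry its coefficients also have the form $k'_\lambda C_{\lambda\mu\nu}$.
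As $C_{\emptyset\mu\emptyset} \neq 0$, we get $k_\mu = k'_\emptyset$ for all $\mu$.
\end{proof}

\subsection{Gluing} \label{sec:Glue}

Suppose an edge of direction $u$ has framings $f$ and $f'$ at its two ends.
Then $-f' = f+nu$ with $n = \la f,f'\ra$.
Insert $Q^D$ and pair $F_u$ with $F_{-u}$. In the given framings the result is
$$(Q^DT^{-n}s_\lambda, s_\mu)
= (-1)^{(n+1)|\lambda|}q^{-n\kappa_\lambda/2}Q^{|\lambda|}\delta_{\mu,\lambda^t}.$$
This is the edge factor of \cite{AKMV}.
So the usual partition function is obtained by contracting the tensors $C$ along the edges
and taking the coefficient of $\vac$ on each leg.
The rule of \cite{HZ} for edges which jump over one another is to ignore the crossing.

\section{Results on the Modules $V_u^m$}
\label{sec:V}

\subsection{Definition of $V_u^m$}

Fix a primitive vector $u$.
For $k \neq 0$ let $\fg_k$ be the span of the $W_x$ with $\la x,u\ra = k$.
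It is free of rank one over $\bK[S^{\pm1}]$, where $SW_x = W_{x+u}$.
Let $\fg_0$ be spanned by the $W_{nu}$ and the $c_x$.
For $k>0$ put
$$P_k(S) = \prod_{e \in I_k} \big(1-(-1)^kq^eS\big), \qquad
I_k = \Big\{ \frac{k-1}{2}, \frac{k-3}{2}, \dots, \frac{1-k}{2} \Big\}.$$
Since $I_k = -I_k$ and $k(k+1)$ is even,
\begin{equation} \label{eqn:PSymm}
S^{-k}P_k(S) = P_k(S^{-1}).
\end{equation}
Let $\fa_u \subset \fg$ be the stabilizer of the line $\bK\vac \subset F_u$,
and let $\chi_u$ be the character by which it acts on this line.

\begin{lemma} \label{lm:Stab}
One has $\fa_u = \bigoplus_{k \geq 0}\fg_k \oplus \bigoplus_{k>0}P_k(S)\fg_{-k}$.
The character $\chi_u$ vanishes on all summands except $\fg_0$,
and $\chi_u(W_{nu}) = 1/[n]$.
\end{lemma}

\begin{proof}
Only the intersection with $\fg_{-k}$ has to be computed. By (\ref{eqn:E}),
$$\cE_{-k,b}\vac = \sum_{e \in I_k} \big((-1)^kq^e\big)^b\,\xi_e,$$
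where the $\xi_e$ are, up to sign, the $k$ hook Schur functions of degree $k$.
The shift $S$ raises $b$ by one.
So $g(S)\cE_{-k,b}$ annihilates $\vac$ if and only if $g$ vanishes at the $k$ points $(-1)^kq^e$.
\end{proof}

Define
$$V_u^m = U(\fg) \otimes_{U(\fa_u)} \bK_{m\chi_u}.$$
Modules of this kind are familiar from \cite{KR};
they are analogous to the MacMahon modules of \cite{FJMM}.
The quotient $\fg/\fa_u$ has dimension $k$ in degree $k$.
By the Poincar\'e--Birkhoff--Witt theorem $V_u^m$ is therefore a module of direction $u$ and weight $m$.
We have $\gamma V_u^m = V_{\gamma u}^m$,
and there is a homomorphism $\pi: V_u^1 \to F_u$ with $\pi\vac = \vac$.

\begin{lemma} \label{lm:Eigen}
On $V_u^m$, the eigenvalue $m/[1]$ of $W_u$ occurs only in degree zero.
The same holds on $F_u$ with $m=1$.
\end{lemma}

\begin{proof}
On $\fg_{-k}/P_k(S)\fg_{-k}$ the operator $\ad W_u = (-1)^k[k]S$
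has eigenvalues $[k]q^e$, $e \in I_k$.
Hence every eigenvalue of $W_u$ on the degree $d$ part of $V_u^m$ has the form
$$\frac{m}{[1]} + \sum_i [k_i]q^{e_i}, \qquad \sum_i k_i = d.$$
The sum over $i$, divided by $[1]$, takes the value $d$ at $q=1$.
For $F_u$ use (\ref{eqn:Content}).
\end{proof}

\subsection{Operators commuting with half of the algebra}

\begin{proposition} \label{prop:Half}
Let $X$ and $Y$ have direction $u$ and the same weight $m$,
each being either $V_u^m$ or $F_u$.
Let $v$ be a vector not parallel to $u$.
Suppose a linear map $B: X \to \hat Y$ commutes with all $W_x$ such that $\la v,x\ra > 0$.
Then $B$ is a homomorphism of $\fg$-modules and $B\vac \in \bK\vac$.
In particular $B$ is a multiple of the identity if $X = Y$,
and of $\pi$ if $X = V_u^1$ and $Y = F_u$.
\end{proposition}

\begin{proof}
Fix $k \neq 0$ and two degrees $d,d'$.
For $A \in \fg_k$, the component $X_d \to Y_{d'}$ of $AB-BA$ depends linearly on the image of $A$ in
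$${\rm Hom}(X_d, X_{d-k}) \oplus {\rm Hom}(Y_{d'+k}, Y_{d'}).$$
This space is finite-dimensional.
The kernel of the map from $\fg_k$ to it is stable under $\ad W_{\pm u}$,
which are nonzero multiples of $S^{\pm1}$.
So the kernel is a nonzero submodule over $\bK[S^{\pm 1}]$.
It follows that the image is spanned by the images of the $W_{x+ju}$
for $j$ in any sufficiently long interval, where $\la x,u\ra = k$.
Since $\la v,u\ra \neq 0$, we can choose the interval so that $\la v,x+ju\ra > 0$ on it.
Thus $B$ commutes with $\fg_k$ for all $k \neq 0$, and these spaces generate $\fg$.

Now $W_uB\vac = (m/[1])B\vac$, so $B\vac \in \bK\vac$ by Lemma \ref{lm:Eigen}.
Finally, $X$ is generated by $\vac$.
\end{proof}

By transposition the proposition also applies to maps from $Y^*$ to the completion of $X^*$.

\section{Results on the Operators $\Psi_v$}
\label{sec:Psi}

\subsection{Conjugation formulas}

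For primitive $v$ put
$$\Psi_v = \exp \sum_{n \geq 1} \frac{W_{nv}}{n[n]}, \qquad
\tau_v(x) = x + \la v,x\ra v.$$
Consider a module of direction $w$ with $\la w,v\ra > 0$.
Then $W_{nv}$ raises degrees and $W_{-nv}$ lowers them, for $n>0$.
So $\Psi_v$ is an automorphism of the completion of the underlying space,
and $\Psi_{-v}$ is an automorphism of the space itself.
In this section $S$ denotes the shift $W_x \mapsto W_{x+v}$, and $\tau = \tau_v$.
The following is the usual mutation formula for the quantum dilogarithm (cf. \cite{FG}).

\begin{lemma} \label{lm:Conj}
Let $k>0$. If $\la v,x\ra = k$, then
$$\Psi_v^{-1}W_x\Psi_v = P_k(S)W_x, \qquad \Psi_{-v}W_x\Psi_{-v}^{-1} = P_k(S^{-1})W_x.$$
If $\la v,x\ra = -k$, then
$$\Psi_vW_x\Psi_v^{-1} = P_k(S)W_x, \qquad \Psi_{-v}^{-1}W_x\Psi_{-v} = P_k(S^{-1})W_x.$$
\end{lemma}

\begin{proof}
Let $\la v,x\ra = k$.
On the span of the $W_{x+jv}$ we have $\ad W_{nv} = (-1)^{nk}[nk]S^n$ for all $n \neq 0$. Hence
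$$\ad \log\Psi_v = \sum_{n \geq 1}\sum_{e \in I_k} \frac{((-1)^kq^eS)^n}{n} = -\log P_k(S),
\qquad \ad\log\Psi_{-v} = \log P_k(S^{-1}).$$
Exponentiating gives the first two formulas.
Only finitely many terms contribute to each matrix element, by degree.
When $\la v,x\ra = -k$ both logarithms change sign.
\end{proof}

\subsection{Mutation of invariant tensors}

Let $X$ have direction $w$ and weight $a$, and let $Y$ have direction $w'$ and weight $b$.
Suppose $aw = bw'+mv$ with $m \geq 0$.
Let $\cB_v^m(X,Y)$ be the space of linear maps $B: X \to \hat Y$ such that
\begin{enumerate}
\item[(a)] $B$ commutes with $W_x$ whenever $\la v,x\ra > 0$;
\item[(b)] $B$ commutes with $P_k(S^{-1})W_x$ whenever $\la v,x\ra = -k < 0$;
\item[(c)] $W_{jv}B - BW_{jv} = -(m/[j])B$ for all $j \neq 0$.
\end{enumerate}
By Lemma \ref{lm:Stab} these conditions say that $\fa_{-v}$ acts on $B$ by $m\chi_{-v}$.
An invariant tensor in $(V_{-v}^m)^* \hat\otimes X^* \hat\otimes Y$ is the same as
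a homomorphism $V_{-v}^m \to {\rm Hom}(X,\hat Y)$.
So by Frobenius reciprocity, evaluation at $\vac \in V_{-v}^m$ gives
\begin{equation} \label{eqn:Frob}
\big\{\text{invariant tensors in } (V_{-v}^m)^* \hat\otimes X^* \hat\otimes Y\big\}
\cong \cB_v^m(X,Y).
\end{equation}

\begin{theorem} \label{thm:Mutation}
Let $n = a\la w,v\ra$, and suppose $n > 0$ and $m \leq n$. Then
$$B \longmapsto B' = \tau^{-1}\Psi_v^{-1}B\,\Psi_{-v}^{-1}$$
is an isomorphism $\cB_v^m(X,Y) \to \cB_{-v}^{n-m}(X,\tau^{-1}Y)$.
It preserves vacuum coefficients.
\end{theorem}

\begin{proof}
We have $b\la w',v\ra = n$, hence $aw = b\tau^{-1}w' + (n-m)(-v)$, and the target is defined.
The operator $\Psi_v$ raises degrees on $Y$ and $\Psi_{-v}$ lowers them on $X$.
So $B \mapsto B'$ is a bijection on linear maps which preserves vacuum coefficients.
Denote the three conditions on $B'$ by (a$'$), (b$'$), (c$'$).

Let $\la v,x\ra = k>0$, and put $A = P_k(S^{-1})W_x$.
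We have $W_x\tau = \tau S^{-k}W_x$.
By Lemma \ref{lm:Conj} and (\ref{eqn:PSymm}),
\begin{align*}
W_xB - BW_x & = W_x\Psi_v\tau B'\Psi_{-v} - \Psi_v\tau B'\Psi_{-v}W_x \\
& = \Psi_v\tau\,(AB'-B'A)\,\Psi_{-v}.
\end{align*}
By (\ref{eqn:PSymm}) the elements $A$ span the same space as the elements $P_k(S)W_x$.
So (a) is equivalent to (b$'$).

Let $\la v,x\ra = -k<0$, and again put $A = P_k(S^{-1})W_x$.
Now $W_x\tau^{-1} = \tau^{-1}S^{-k}W_x$, and in the same way
$$W_xB'-B'W_x = \tau^{-1}\Psi_v^{-1}(AB-BA)\,\Psi_{-v}^{-1}.$$
So (b) is equivalent to (a$'$).

On both $X$ and $Y$ we have $[W_{jv},W_{-jv}] = -jn$. For $j>0$ this gives
$$[W_{jv},\Psi_{-v}] = -\frac{n}{[j]}\Psi_{-v}, \qquad
[W_{-jv},\Psi_v] = -\frac{n}{[-j]}\Psi_v.$$
Thus (c) holds if and only if $W_{jv}B'-B'W_{jv} = ((n-m)/[j])B'$ for all $j \neq 0$.
This is (c$'$).
\end{proof}

\section{Generalization of the Topological Vertex}
\label{sec:Gen}

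\subsection{Webs}

A {\em web} is a finite connected trivalent graph $\Gamma$,
with compact edges and unbounded legs of positive integer weights $m_e$,
together with a map to $\bR^2$.
Edges map to segments and legs to rays, all of rational slope.
At each vertex the outgoing primitive directions $u_e$ are pairwise nonparallel and $\sum m_eu_e = 0$.
An edge from $p$ to $p+l_eu_e$ has length $l_e>0$.
The map need not be injective: legs may coincide, and crossings in the plane are not vertices.
A superposition of webs is treated one component at a time, and its partition function is the product.

The {\em core} of $\Gamma$ is the union of its cycles and of the paths joining them.
We require the edges of the core to have weight one.
The rest of $\Gamma$ consists of trees, which we orient towards the core.
If $\Gamma$ is a tree, we choose one leg and orient everything towards its end at infinity.

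A web is {\em simple} if all weights are one and $|\la u_e,u_{e'}\ra| = 1$
for any two directions at a vertex.
These are the webs to which the rules of \S\ref{sec:Glue} apply.

\subsection{The partition function}

We attach a module to each half-edge.
A half-edge of the core with outgoing direction $u$ gets $F_u$.
An oriented edge or leg of weight $m$, running in the direction $u$,
gets $V_u^m$ at its initial vertex and $(V_u^m)^*$ at its final vertex.
In every case the module has the outgoing direction and the weight of the half-edge.

We call a vertex {\em rigid} if the invariant tensors on its three modules form a line,
spanned by a tensor with vacuum coefficient $1$.
This tensor is the {\em tensor of the vertex}.
We call $\Gamma$ rigid if all its vertices are.
For a rigid web, $Z(\Gamma)$ is defined by contracting the tensors of the vertices,
with $t^{l_eD}$ inserted on each compact edge,
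and taking the coefficient of $\vac$ on each leg.
It is a series over $\bK$ in real powers of $t$, with exponents tending to $+\infty$.
The K\"ahler parameter of an edge is $t^{l_e}$.

Subdividing an edge or leg by a bivalent vertex which carries the identity map
does not change $Z(\Gamma)$, and we do this freely.
A straight line has $Z=1$.

The first examples of rigid vertices are those dual to primitive T-cones.

\begin{proposition} \label{prop:Tcone}
Suppose an oriented edge or leg of weight $m$ ends at a vertex, and has outgoing direction $v$ there.
Suppose the other two half-edges have weight $a$ and outgoing directions $-w$ and $\tau_vw$,
where $m = a\la w,v\ra$.
Then the vertex is rigid, and under (\ref{eqn:Frob}) its tensor is
\begin{equation} \label{eqn:Tcone}
B_v = \tau_v\Psi_v\Psi_{-v}.
\end{equation}
\end{proposition}

\begin{proof}
The other two half-edges either both lie in the core,
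or are both oriented, one towards the vertex and one away from it.
So their modules are $X^*$ and $\tau_vX$, where $X$ is $F_w$, $V_w^a$ or $(V_{-w}^a)^*$.
By Theorem \ref{thm:Mutation}, $\cB_v^m(X,\tau_vX) \cong \cB_{-v}^0(X,X)$.
By Proposition \ref{prop:Half} the latter space is spanned by the identity.
Its preimage is (\ref{eqn:Tcone}), because $\tau_v$ commutes with $\Psi_v$.
\end{proof}

\begin{theorem} \label{thm:Simple}
A simple web $\Gamma$ is rigid,
and $Z(\Gamma)$ is the partition function given by the rules of \cite{AKMV, HZ}.
\end{theorem}

\begin{proof}
A vertex with three half-edges in the core is rigid with tensor $C$, by Proposition \ref{prop:Ward}.
At any other vertex an oriented edge or leg ends,
and Proposition \ref{prop:Tcone} applies with $a=m=1$.
So $\Gamma$ is rigid.

Suppose a tree meets the core at a vertex.
Composing $C$ with $\pi$ on the incoming half-edge gives an invariant tensor with vacuum coefficient $1$.
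This is therefore the tensor of the vertex.

Next take a vertex outside the core.
Its tensor is a homomorphism $\Theta$ from the tensor product of two modules $V^1$
to the completion of a third.
Both $\pi\Theta$ and $C(\pi \otimes \pi)$ are homomorphisms to the completed Fock module,
with vacuum coefficient $1$.
By (\ref{eqn:Frob}), Theorem \ref{thm:Mutation} and the last case of Proposition \ref{prop:Half},
such a homomorphism is unique. Hence
$$\pi\Theta = C(\pi \otimes \pi).$$
The map $\pi$ preserves degrees and $\vac$.
So we can pull it along each tree, starting from the core or from the chosen leg.
This replaces every module by a Fock module and every tensor by $C$,
and we arrive at the contraction of \S\ref{sec:Glue}.
\end{proof}

\section{The Hanany--Witten Conjecture}
\label{sec:HW}

\subsection{The move}

Let $v$ be primitive and $c \in \bR$.
The seven-brane travels along the line $\ell = \{p : \la p,v\ra = c\}$,
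from infinity in the direction $v$ to infinity in the direction $-v$.
Let $H_+$ and $H_-$ be the half-planes $\la p,v\ra > c$ and $\la p,v\ra < c$.

We assume that $\ell$ is in {\em general position}:
every vertex of $\Gamma$ on $\ell$ is the endpoint of a leg of direction $v$.
These are the legs which end on the seven-brane.
If $\Gamma$ is a tree, the chosen leg must not be one of them.
No other edge or leg is then contained in $\ell$.

Let $y_1,\dots,y_r$ be the points of the graph at which it passes from $H_-$ to $H_+$.
At $y_j$ it arrives with direction $w_j$ and weight $a_j$,
and leaves with direction $w_j'$ and weight $b_j$. We have
$$a_jw_j = b_jw_j' + m_jv,$$
where $m_j$ is the weight of the leg at $y_j$, or zero if $y_j$ is not a vertex.
Put $n_j = a_j\la w_j,v\ra > 0$.
The move is defined when $m_j \leq n_j$ for all $j$.
This is the $s$-rule, and it always holds for simple webs.

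The web $\Gamma'$ is constructed in three steps.
\begin{enumerate}
\item Remove the legs on $\ell$.
\item Apply the shear $p \mapsto p + (\la p,v\ra - c)v$ to the part of $\Gamma$ in $H_+$.
It fixes $\ell$ and has linear part $\tau_v^{-1}$.
\item Attach at $y_j$ a leg of direction $-v$ and weight $n_j-m_j$.
If $n_j = m_j$, the graph is now straight at $y_j$ and this point is not a vertex.
\end{enumerate}

\subsection{Proof of the conjecture}

Let $I$ be the set of legs of $\Gamma$ which are parallel to $v$ and not on $\ell$.
The leg $i \in I$ has direction $\epsilon_iv$ with $\epsilon_i = \pm1$,
has weight $k_i$, and lies on a line $\la p,v\ra = c_i$.

\begin{theorem} \label{thm:HW}
If $\Gamma$ is rigid, then so is $\Gamma'$, and
$$Z(\Gamma) = Z(\Gamma') \prod_{i \in I} M\big(t^{|c_i-c|}\big)^{\epsilon_ik_i}.$$
\end{theorem}

\begin{proof}
Write $\tau = \tau_v$.
Insert bivalent vertices so that each $y_j$ is a vertex,
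joined by compact edges to a vertex in $H_-$ and to a vertex in $H_+$.
Let $X_j^*$ and $Y_j$ be the modules of these two half-edges at $y_j$.
After its leg is evaluated at $\vac$, the tensor at $y_j$ is an operator
$B_j \in \cB_v^{m_j}(X_j,Y_j)$.
It spans this space: by rigidity and (\ref{eqn:Frob}) if $m_j>0$,
and by Proposition \ref{prop:Half} if $m_j=0$.

By Theorem \ref{thm:Mutation} the operator
$$B_j' = \tau^{-1}\Psi_v^{-1}B_j\Psi_{-v}^{-1}$$
spans $\cB_{-v}^{n_j-m_j}(X_j,\tau^{-1}Y_j)$ and has vacuum coefficient $1$.
If $n_j>m_j$, this says that $y_j$ is a rigid vertex of $\Gamma'$ with tensor $B_j'$.
If $n_j=m_j$, then $\tau^{-1}Y_j = X_j$, as in the proof of Proposition \ref{prop:Tcone},
and $B_j'$ is the identity by Proposition \ref{prop:Half}.
The other vertices are unchanged or are transformed by $\tau^{-1}$.
Hence $\Gamma'$ is rigid.

Contract everything in $H_-$, and everything in $H_+$,
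including the factors $t^{l_eD}$ on the edges which end at the $y_j$.
This gives tensors
$$A_- \in X_1 \hat\otimes \cdots \hat\otimes X_r, \qquad
A_+ \in Y_1^* \hat\otimes \cdots \hat\otimes Y_r^*.$$
For some $\delta>0$, their components of total degree $d$ are divisible by $t^{\delta d}$.
This makes all the sums below converge.
The shear preserves lengths, so
\begin{equation} \label{eqn:Cut}
Z(\Gamma) = \Big(A_+, \bigotimes_j B_j\,A_-\Big), \qquad
Z(\Gamma') = \Big(A_+, \bigotimes_j \tau B_j'\,A_-\Big).
\end{equation}

We now compute the action of $W_x$ on $A_+$ for $x = nv$, $n>0$.
At each vertex in $H_+$, the sum of the actions of $W_x$ on the half-edges annihilates the tensor.
Multiply this relation by $t^{\la p,x\ra}$, where $p$ is the position of the vertex.
Contract it with the rest of $A_+$, and add over all vertices in $H_+$.
On an edge from $p$ to $p' = p+lu$, the module of direction $u$ satisfies
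\begin{equation} \label{eqn:Transport}
t^{\la p,x\ra}\,t^{lD}W_x = t^{\la p',x\ra}\,W_x\,t^{lD}.
\end{equation}
There are three kinds of terms.
\begin{enumerate}
\item An edge inside $H_+$ gives two terms,
which cancel by (\ref{eqn:Transport}) and (\ref{eqn:Dual}).
\item A leg in $H_+$ does not meet $\ell$, so its outgoing direction $u$ has $\la u,v\ra \geq 0$.
If $\la u,v\ra > 0$, then $W_x$ raises degrees on this leg and the coefficient of $\vac$ is zero.
If $u = \epsilon_iv$, the term is $t^{nc_i}(\epsilon_ik_i/[n])A_+$.
\item By (\ref{eqn:Transport}), the edges ending on $\ell$ give together $t^{nc}W_xA_+$.
\end{enumerate}
Therefore
$$W_{nv}A_+ = -\sum_{c_i>c} \epsilon_ik_i\frac{t^{n(c_i-c)}}{[n]}\,A_+.$$
The same argument in $H_-$ with $x=-nv$ gives
$$W_{-nv}A_- = \sum_{c_i<c} \epsilon_ik_i\frac{t^{n(c-c_i)}}{[n]}\,A_-.$$
Let $M_+$ and $M_-$ be the parts of the product in the theorem with $c_i>c$ and $c_i<c$.
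The operators $W_{nv}$ on $Y_j^*$ and $W_{-nv}$ on $X_j$ lower degrees,
so we may exponentiate and get
$$\Psi_v^{\otimes r}A_+ = M_+^{-1}A_+, \qquad \Psi_{-v}^{\otimes r}A_- = M_-A_-.$$
By (\ref{eqn:Dual}) the transpose of $\Psi_v^{-1}$ is $\Psi_v$. Now (\ref{eqn:Cut}) gives
\begin{align*}
Z(\Gamma') & = \Big(A_+, \bigotimes_j \Psi_v^{-1}B_j\Psi_{-v}^{-1}\,A_-\Big) \\
& = \Big(\Psi_v^{\otimes r}A_+, \bigotimes_j B_j\,(\Psi_{-v}^{-1})^{\otimes r}A_-\Big) \\
& = M_+^{-1}M_-^{-1}Z(\Gamma). \qedhere
\end{align*}
\end{proof}

\subsection{The decoupled factor}

Recall that the Gopakumar--Vafa invariants $n_{g,A}$ of genus $g$ and area $A$ are defined by
$$\log Z = \sum_{g \geq 0}\sum_{A>0}\sum_{k \geq 1}
\frac{n_{g,A}}{k}\big(-[k]^2\big)^{g-1}t^{kA}.$$
For generic lengths the area determines the curve class.
The factor $M(t^A)$ contributes $n_{0,A} = -1$ and nothing else.
So Theorems \ref{thm:Simple} and \ref{thm:HW} give:

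\begin{corollary}
Suppose two simple webs are related by a finite sequence of moves in general position.
The intermediate webs need not be simple.
Then the ratio of their partition functions is the product of the factors
in Theorem \ref{thm:HW} over the moves.
Their Gopakumar--Vafa invariants agree,
except in genus zero for the areas $|c_i-c|$ that occur in these factors.
\end{corollary}

Group the legs which lie on the same line and have the same direction into one seven-brane,
and call their total weight its multiplicity.
The decoupled factor proposed in \cite[\S 2.2]{BCL} is
$$Z_\parallel(\Gamma) = \prod_{\{\sigma,\sigma'\}}
M\big(t^{\delta(\sigma,\sigma')}\big)^{\min(k_\sigma,k_{\sigma'})}.$$
The product is over pairs of seven-branes with the same direction,
$k_\sigma$ is the multiplicity, and $\delta$ is the lattice distance between their lines.

\begin{corollary} \label{cor:Parallel}
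Let the moving seven-brane have multiplicity $m$ before the move and $m'$ after it.
Let $\sigma$ run over the other seven-branes of direction $\epsilon_\sigma v$,
at distance $\delta_\sigma$ from $\ell$. Then
$$\frac{Z(\Gamma)}{Z_\parallel(\Gamma)} = \frac{Z(\Gamma')}{Z_\parallel(\Gamma')}
\prod_{\epsilon_\sigma = 1} M(t^{\delta_\sigma})^{\max(k_\sigma-m,0)}
\prod_{\epsilon_\sigma = -1} M(t^{\delta_\sigma})^{-\max(k_\sigma-m',0)}.$$
\end{corollary}

\begin{proof}
Two legs with the same direction end in the same half-plane, unless they are parallel to $v$.
So the move preserves the distance between any two parallel seven-branes other than the moving one.
Hence
$$\frac{Z_\parallel(\Gamma)}{Z_\parallel(\Gamma')}
= \prod_{\epsilon_\sigma=1} M(t^{\delta_\sigma})^{\min(k_\sigma,m)}
\prod_{\epsilon_\sigma=-1} M(t^{\delta_\sigma})^{-\min(k_\sigma,m')}.$$
Compare this with Theorem \ref{thm:HW}.
\end{proof}

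Thus (\ref{eqn:Conj}) holds with $Z_{\rm dec} = Z_\parallel$
exactly when $k_\sigma \leq m$ for $\epsilon_\sigma = 1$ and $k_\sigma \leq m'$ for $\epsilon_\sigma=-1$.
This is the case for the identities (2.14), (2.16) and (2.21) of \cite{BCL},
which therefore hold to all orders.
In the other cases the displayed powers of $M$ must be included.

\subsection{Examples}

\begin{example}
The web of local $\bF_1$ is the trapezoid with vertices $(0,0)$, $(0,b)$, $(a,b)$, $(a+b,0)$,
and legs of directions $(-1,-1)$, $(-1,1)$, $(0,1)$, $(2,-1)$.
Move the seven-brane of the last leg. There are no parallel legs, so $Z(\Gamma') = Z(\Gamma)$.
If $a>b$, the line $\ell$ crosses the top edge and the second leg, both with $n_j = 1$.
Then $\Gamma'$ is simple, and we get the identity (2.16), equivalently (2.18), of \cite{BCL}.
If $a<b$, the line crosses the left edge with $n_j=2$.
Then $\Gamma'$ has a leg of weight two, and the identity involves the vertex (\ref{eqn:Tcone}).
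\end{example}

Let $Z_{\bP^2}$ be the generating series of disconnected Gromov--Witten invariants of local $\bP^2$
in all genera, with degree variable $t$ and $q = e^{\sqrt{-1}g_s}$.
By \cite{LLZ, Zho2} it is the partition function of the simple web formed by a triangle with sides of length one.
The toric surfaces $\bP(m_1^2,m_2^2,m_3^2)$ with $m_1^2+m_2^2+m_3^2 = 3m_1m_2m_3$
are degenerations of $\bP^2$ \cite{HP}.
Each of them gives a formula for $Z_{\bP^2}$.

\begin{corollary} \label{cor:Markov}
For every Markov triple $(m_1,m_2,m_3)$, suitably ordered,
there are primitive vectors $u_1,u_2,u_3$ with $\la u_{i+1},u_i\ra = 3m_{i+2}$ such that
$$Z_{\bP^2} = \Tr\Big( B_{u_3}\,t^{\frac{m_1}{m_2m_3}D}\,B_{u_2}\,t^{\frac{m_3}{m_1m_2}D}\,
B_{u_1}\,t^{\frac{m_2}{m_3m_1}D} \Big).$$
The trace is taken over $F_w$, where $w$ is the direction from $u_3/m_3$ to $u_1/m_1$.
\end{corollary}

\begin{proof}
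Consider webs whose core is a triangle around the origin, with sides at lattice distance $1/3$ from it.
Suppose that the legs point radially outwards, in clockwise order $u_1,u_2,u_3$,
that each vertex is as in Proposition \ref{prop:Tcone} with $a=1$ and weight $m_i$,
and that $\la u_{i+1},u_i\ra = 3m_{i+2}$.
The vertices are then $u_i/(3m_i)$, and the side opposite to the $i$-th one has length
$m_i/(m_{i+1}m_{i+2})$.
So the partition function is the trace above.
The web of local $\bP^2$ is of this kind, with $m_i = 1$.

Make the move along $\ell = \bR u_1$.
It straightens the first vertex and creates a leg of weight $m_1'$ on the opposite side.
The balancing condition on one side of $\ell$ gives
$$m_1+m_1' = m_2\la u_2,u_1\ra = 3m_2m_3.$$
The shear fixes the origin and $u_1$.
So it preserves the distances of the sides from the origin, and the determinants involving $u_1$.
By balancing, the remaining determinant becomes $3m_1'$ in absolute value.
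Hence the new web is of the same kind, for the triple $(m_1',m_2,m_3)$ in a suitable order.
There are no parallel legs, so the partition function is unchanged.
Every Markov triple is obtained from $(1,1,1)$ by such steps.
\end{proof}

\begin{example}
For the triple $(1,2,1)$ take $u_1 = (-3,-1)$, $u_2 = (0,1)$, $u_3 = (3,-1)$.
The sides have lengths $1/2$, $1/2$ and $2$.
The coefficient of $t$ comes from the degrees $(2,0)$, $(1,1)$, $(0,2)$ on the two short sides.
By (\ref{eqn:E}) each of them contributes $-1/[1]^2$, and we recover $n_{0,1} = 3$.
\end{example}

\begin{remark}
We have treated only the unrefined vertex, and only moves in general position.
Alexeev, Arg\"uz and Bousseau \cite{AAB} attach non-toric Calabi--Yau threefolds to webs with seven-branes,
and ask whether a generalized vertex computes their enumerative invariants.
The series $Z(\Gamma)$ of Section \ref{sec:Gen} is a candidate, and Corollary \ref{cor:Markov} supports it,
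but we do not prove this identification in general.
\end{remark}

\end{document}
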